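\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator\Mon{Mon}
\DeclareMathOperator\fpr{fpr}
\DeclareMathOperator\lcm{lcm}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[A short proof of the Neftin--Zieve theorem]{A short proof of the Neftin--Zieve theorem on coverings of bounded genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neftin and Zieve classified the indecomposable coverings of $\mP^1$ of fixed genus and large degree $n$ whose monodromy group does not contain $A_n$. Their main result describes the quotients of small genus of a Galois covering with group $A_\ell$ or $S_\ell$. We give a short proof of this result, including its list of exceptional ramification types, and deduce the classification from it.
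\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsubsection*{The classification of monodromy groups}
A degree-$n$ covering $f\colon X\to\mP^1$ of complex curves has two basic discrete invariants. Its \emph{monodromy group} $\Mon(f)\le S_n$ is the group of permutations of an unramified fiber obtained by lifting loops. Its \emph{ramification type} lists, for each branch point, the partition of $n$ formed by the ramification indices above that point. Every covering of degree $n>1$ is a composition of \emph{indecomposable} ones, which are those with primitive monodromy group. It is an old problem, going back to Chisini, Ritt and Zariski, to find the invariants of the indecomposable coverings of a given genus $g_X$.

Guralnick and Thompson \cite{GT} approached this problem through the structure theory of primitive groups. After the work of many authors, among them \cite{Asch,FM,Gur,GN,GS,LSa,LSh,Neu,Shih}, the solution in large degree was completed by Neftin and Zieve \cite{NZ,NZ2}. In the statement, and throughout the paper, $e^*$ indicates that all remaining entries of a partition equal $e$.

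\begin{thm}[{\cite[Theorem 1.1]{NZ}}]\label{thm:general}
For every $g\ge0$ there is a number $N_g$ with the following property. If $f\colon X\to\mP^1$ is indecomposable of degree $n\ge N_g$, and $g_X=g$, then one of the following holds.
\begin{enumerate}
\item $\Mon(f)\in\{A_n,S_n\}$.
\item $g=0$, $n=\binom\ell2$, $\Mon(f)\in\{A_\ell,S_\ell\}$, and the ramification type of $f$ is induced on $2$-sets by a type in Table~\ref{table:types}.
\item $g\le1$, $n=\ell^2$, $A_\ell^2<\Mon(f)\le S_\ell\wr S_2$, and the ramification type of $f$ is listed in \cite[Table 3.1]{NZ2}.
\item $g=0$, $n=p^i$, and $\Mon(f)=C_p^i\rtimes C_k$ with $p$ prime, $i\le2$ and $k\le6$. The ramification type of $f$ is $[n],[n]$, or $[n],[1,2^*],[1,2^*]$, or $[1,e_1^*],\dots,[1,e_r^*]$ with $(e_1,\dots,e_r)$ one of $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$.
\end{enumerate}
\end{thm}

\subsubsection*{Main result}
All primitive groups other than the alternating and symmetric groups are treated outside \cite{NZ}; see Theorem~\ref{thm:earlier}. The substance of \cite{NZ} is the following theorem on those two families, and our purpose is to prove it more simply.

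\begin{thm}[{\cite[Theorem 1.4]{NZ}}]\label{thm:Sn}
There are constants $a,N>0$ with the following property. Let $\tilde X\to\mP^1$ be a Galois covering with group $G\in\{A_\ell,S_\ell\}$, where $\ell\ge N$, and let $H\ne A_\ell$ be a maximal subgroup of $G$. Then one of the following holds.
\begin{enumerate}
\item $H$ is the stabilizer of a point of $\{1,\dots,\ell\}$.
\item $H$ is the stabilizer of a $2$-set, and the ramification type of $\tilde X/H\to\mP^1$ is induced on $2$-sets by a type in Table~\ref{table:types}. In this case $g_{\tilde X/H}=0$.
\item $g_{\tilde X/H}>a\ell$.
\end{enumerate}
\end{thm}

Guralnick and Shareshian \cite{GS} had treated coverings with at least five branch points, and had found or conjectured almost all of the types in the table. Every one of these types occurs, by \cite{GS} and \cite[Appendix A]{NZ}. This last fact is not part of either theorem, and we neither use nor reprove it.

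\subsubsection*{About the proof}
Let $g_t$ be the genus of the quotient of $\tilde X$ by the stabilizer of a $t$-set, and let $h$ be the degree-$\ell$ covering corresponding to $t=1$. Following \cite{GS} and \cite{NZ}, we study the differences $g_t-g_{t-1}$. We also keep the central idea of \cite[\S7]{NZ}, attributed there to Do and Zieve: if $g_2-g_1$ is small, then $h$ ramifies almost like a Galois covering. The proof is shortened in four places.

First, the almost Galois property is read off from the formula for $g_2-g_1$ by an averaging argument (Proposition~\ref{prop:almost}). Castelnuovo's inequality is not needed, nor is a separate treatment of large $g_1$.

Second, a single identity \eqref{equ:three}, which writes $3$ as a sum of nonnegative integers, produces $25$ of the $34$ exceptional types. It shows at the same time that they have $g_2=0$ and that the neighboring ramification data do not occur. The other nine types reduce to these by a cyclic base change. This develops \cite[\S11]{NZ}, where the inequality $g_2\ge g_1$ and a cubic base change serve to discard five particular candidates. We make no computations with explicit tuples of permutations.

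Third, for $t\ge3$ we count fixed points rather than orbits. One crude estimate \eqref{equ:crude} then replaces the comparison of set and point stabilizers in \cite[\S\S5, 6, 8, 10]{NZ}.

Fourth, primitive subgroups $H$ are handled by the fixed point ratio method of \cite{GT,Gur}. The bound we need follows in a few lines from Jordan's theorem on minimal degrees, so no results on multiply transitive or homogeneous groups are used. For related uses of minimal degrees and fixed point ratios, see \cite[\S7]{DFG}, \cite[\S6]{KS} and \cite[\S5]{KN}. Like the original proof, our proof of Theorem~\ref{thm:Sn} is independent of the classification of finite simple groups.

Section~\ref{sec:reduction} derives both theorems from Theorem~\ref{thm:main}, and Section~\ref{sec:types} lists the exceptional types. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, using Sections~\ref{sec:almost} and~\ref{sec:ram}.

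\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Classical facts}\label{sec:facts}
We work over $\mathbb C$, and write $(r,s)$ for the greatest common divisor of $r$ and $s$.

For a list $(m_1,\dots,m_k)$ of elements of $\{2,3,\dots,\infty\}$, put $\chi=\sum(1-1/m_i)-2$. The lists with $\chi=0$ are
\begin{equation}\label{equ:euclid}
(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).
\end{equation}
Every other list has $\abs\chi\ge1/42$, unless it has the form $(m,m')$ or $(2,2,m)$. For a list in \eqref{equ:euclid}, the group with generators $x_i$ and relations $x_1\cdots x_k=1$ and $x_i^{m_i}=1$ (for $m_i<\infty$) is a group of orientation-preserving isometries of the Euclidean plane, and so is solvable.

We also use Jordan's theorem \cite{Jor}, \cite[\S3.3]{DM}: if $\ell$ is large in terms of $k$, then a primitive subgroup of $S_\ell$ having a nonidentity element that moves at most $k$ points contains $A_\ell$. We need it only for $k=12$.

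\subsection{Setup}\label{sec:setup}
Let $\tilde X\to\mP^1$ be a Galois covering with group $G\in\{A_\ell,S_\ell\}$. We always assume that $\ell$ exceeds a suitable absolute constant, and all constants implied by $O(\cdot)$ are absolute. For $t\le\ell/2$, let $X_t$ and $Y_t$ be the quotients of $\tilde X$ by the setwise and pointwise stabilizers of $\{1,\dots,t\}$, and put $g_t=g_{X_t}$. Let $h\colon X_1\to\mP^1$ be the natural projection.

For $P\in\mP^1$, let $x_P\in G$ be a branch cycle over $P$, so that $x_P=1$ unless $P$ is a branch point. We choose the $x_P$ so that they generate $G$ and have product $1$ in some order. Let $E_P$ be the multiset of cycle lengths of $x_P$, that is, of ramification indices of $h$ over $P$. Write $c_P$ for the number of entries of $E_P$, and $v_P$ and $o_P$ for the numbers of even and odd entries. The Riemann--Hurwitz formula for $h$ is
\begin{equation}\label{equ:RH}
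\sum_P(\ell-c_P)=2\ell+2g_1-2.
\end{equation}

For $K\le G$ and $Z=\tilde X/K$, let $\fpr_Z(y)$ be the proportion of cosets of $K$ fixed by $y\in G$. For a function $F$ on $G$ with $F(1)=0$, put
\[
\Sigma(F)=\sum_P\frac1{\abs{x_P}}\sum_{y\in\langle x_P\rangle}F(y),
\]
where $\abs{x_P}$ is the order of $x_P$. By the orbit counting lemma, the Riemann--Hurwitz formula for $Z\to\mP^1$ takes the form
\begin{equation}\label{equ:kappa}
\kappa(Z):=\frac{2g_Z-2}{[G:K]}=\Sigma(1-\fpr_Z)-2.
\end{equation}
Note that $\kappa(\tilde X/K')\ge\kappa(\tilde X/K)$ whenever $K'\le K$.

\subsection{Genera of set stabilizers}
The next two lemmas are known, see \cite[Lemmas 2.0.12 and 2.0.13]{GS} and \cite[Remark 6.2]{NZ}. We include their short proofs.

\begin{lem}\label{lem:monotone}
Let $1\le t\le\ell/2$. Then $g_t\ge g_{t-1}$. If $H\le G$ has more orbits on $t$-sets than on $(t-1)$-sets, then $g_{\tilde X/H}\ge g_t-g_{t-1}$.
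\end{lem}

\begin{proof}
Let $\Omega$ be the $G$-module of holomorphic differentials on $\tilde X$, so that $g_{\tilde X/K}=\dim\Omega^K$ for all $K\le G$. Let $M_t$ be the permutation module on $t$-sets. By Young's rule, $M_t\cong M_{t-1}\oplus V_t$, where $V_t$ is the irreducible $S_\ell$-module attached to the partition $[\ell-t,t]$. This partition is not self-conjugate, so $V_t$ is irreducible for $G$ \cite[\S\S4.3, 5.1]{FH}. By Frobenius reciprocity $g_t=\dim\operatorname{Hom}_G(M_t,\Omega)$, so $g_t-g_{t-1}$ is the multiplicity of $V_t$ in $\Omega$. The hypothesis on $H$ says that $V_t^H\neq0$, and both claims follow.
\end{proof}

Put $d(r,s)=r+s-2(r,s)$. Then $d(r,r)=0$, and for $r>s$ we have $d(r,s)\ge r-(r,s)\ge r/2$. Thus
\begin{equation}\label{equ:gap}
d(r,s)\ge\tfrac12\max(r,s)\quad\text{for }r\ne s.
\end{equation}
With $\{r,s\}$ running over the $\binom{c_P}2$ unordered pairs of entries of $E_P$, define
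\begin{equation}\label{equ:R}
R_P=\sum_{\{r,s\}}d(r,s)=(c_P-1)\ell-2\sum_{\{r,s\}}(r,s).
\end{equation}

\begin{lem}\label{lem:formula}
One has $\displaystyle 4(g_2-g_1)=(\ell-3)(2g_1-2)+\sum_P(R_P-v_P)$.
\end{lem}

\begin{proof}
The $2$-sets meeting two given cycles of $x_P$, of lengths $r$ and $s$, form $(r,s)$ orbits. Those inside a cycle of length $s$ form $\lfloor s/2\rfloor$ orbits, and $2\sum_s\lfloor s/2\rfloor=\ell-c_P+v_P$. By \eqref{equ:R}, twice the number of orbits of $x_P$ on $2$-sets is therefore $(\ell-1)c_P-R_P+v_P$. The Riemann--Hurwitz formula for $X_2\to\mP^1$ gives
\[
4g_2-4=-2\ell(\ell-1)+\sum_P\bigl((\ell-1)(\ell-c_P)+R_P-v_P\bigr),
\]
and it remains to substitute \eqref{equ:RH}.
\end{proof}

\section{Reduction to genera of set stabilizers}\label{sec:reduction}

Theorems~\ref{thm:general} and~\ref{thm:Sn} will follow from the next result. It contains \cite[Theorem 3.1]{NZ} for coverings of $\mP^1$, with $t^4$ in place of $t^{15}$.

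\begin{thm}\label{thm:main}
There is an absolute constant $\gamma>0$ such that the following hold in Setup~\ref{sec:setup}.
\begin{enumerate}
\item If the ramification type of $h$ is in Table~\ref{table:types}, then $g_1=g_2=0$. Otherwise $g_2-g_1>\gamma\ell$.
\item If $t\ge3$ and $\ell\ge160t^4$, then $g_t-g_{t-1}\ge\frac1{52\ell}\binom\ell t$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:Sn} assuming Theorem~\ref{thm:main}]
Put $X=\tilde X/H$ and $a=\min(\gamma,1/100)$. As $\ell$ is large, both $g_3-g_2$ and $g_4-g_3$ exceed $\ell$.

\smallskip\noindent{\bf Case 1:} \emph{$H$ is intransitive.}
Being maximal, $H$ is the stabilizer of a $t$-set with $t\le\ell/2$. For $t=1$ we have conclusion (1). For $t=2$, Theorem~\ref{thm:main}(1) gives conclusion (2) or (3). For $t\ge3$, Lemma~\ref{lem:monotone} gives $g_X\ge g_3>\ell$.

\smallskip\noindent{\bf Case 2:} \emph{$H$ is transitive and imprimitive.}
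Then $H=G\cap W$, where $W$ is the stabilizer in $S_\ell$ of a nontrivial partition into blocks of equal size. The group $W$ has two orbits on $2$-sets. So does $H$, since every $2$-set is preserved by some transposition in $W$. On $4$-sets $H$ has at least three orbits. Indeed, if the blocks have size at least $4$, a $4$-set can meet them in any of the patterns $[4]$, $[3,1]$, $[2,2]$. Otherwise there are at least four blocks, and the patterns $[1^4]$, $[2,1^2]$, $[2,2]$ occur. Hence Lemma~\ref{lem:monotone} applies with $t=3$ or $t=4$, and $g_X>\ell$.

\smallskip\noindent{\bf Case 3:} \emph{$H$ is primitive.}
We claim that $\fpr_X(y)\le1/(\ell-1)$ for all $y\ne1$ in $G$. Choose a point $i$ with $j:=i^y\ne i$. For each $k\ne i$, let $\sigma_k$ be the identity or a $3$-cycle, chosen to fix $i$ and send $j$ to $k$. The $\ell-1$ conjugates $y_k=\sigma_k^{-1}y\sigma_k$ are distinct, because $y_k$ sends $i$ to $k$. Each $y^{-1}y_k=(y^{-1}\sigma_k^{-1}y)\sigma_k$ moves at most $6$ points. So for $k\ne k'$, the nonidentity element $y_k^{-1}y_{k'}$ moves at most $12$ points. Since $H\not\supseteq A_\ell$, Jordan's theorem shows that it lies in no conjugate of $H$. The sets of cosets fixed by the $y_k$ are therefore disjoint. They have equal size, and the claim follows.

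As $G$ does not embed in $\operatorname{PGL}_2(\mathbb C)$, the number $\kappa(\tilde X)=\sum_P(1-1/\abs{x_P})-2$ is nonnegative. As $G$ is not solvable, it is at least $1/42$ by Section~\ref{sec:facts}. Now \eqref{equ:kappa} and the claim give
\[
\kappa(X)\ge\Bigl(1-\frac1{\ell-1}\Bigr)\Bigl(2+\frac1{42}\Bigr)-2>\frac1{50}.
\]
Finally $[G:H]\ge\ell$, because $G$ acts faithfully on the cosets of $H$. Thus $g_X>\ell/100$.
\end{proof}

For Theorem~\ref{thm:general} we need the results on the other primitive groups. We quote them in the form in which they are used in \cite[\S3]{NZ}.

\begin{thm}\label{thm:earlier}
Let $f\colon X\to\mP^1$ be an indecomposable covering whose degree is large in terms of $g_X$. Then either $\Mon(f)$ is almost simple with alternating socle, or conclusion {\rm(3)} of Theorem~\ref{thm:general} holds, or $g_X=0$ and $\Mon(f)$ is metabelian.
\end{thm}

This combines results on each of the Aschbacher--O'Nan--Scott classes: affine groups \cite{GT,Neu}, groups with two minimal normal subgroups \cite{Shih,GMN}, groups with regular nonabelian socle \cite{GT}, diagonal actions \cite{Asch}, product actions \cite{GN,NZ2}, and almost simple groups of Lie type \cite{Gur,LSa,LSh,FM}. It is not used in proving Theorem~\ref{thm:Sn}.

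\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\Mon(f)$ has socle $A_\ell$, then $\ell$ tends to infinity with $n$. Hence $\Mon(f)\in\{A_\ell,S_\ell\}$ and $a\ell\ge g$, and Theorem~\ref{thm:Sn} gives (1) or (2).

By Theorem~\ref{thm:earlier}, we may now assume that $g=0$ and $\Mon(f)$ is metabelian. This case is classical, cf.~\cite[Proposition 3.8]{GT}. A primitive metabelian group is affine with abelian irreducible point stabilizer. By Schur's lemma it is $\mathbb F_n\rtimes C_k$, where $C_k\le\mathbb F_n^\times$ generates the field $\mathbb F_n$. Thus $n=p^i$, where $i$ is the order of the prime $p$ modulo $k$. If $k=1$, then $n=p$ and the type is $[n],[n]$. Suppose $k>1$.

Let $j$ be the number of nontrivial branch cycles that are translations; these have type $[p^*]$. The others have types $[1,e_1^*],\dots,[1,e_r^*]$, where the $e_\nu$ are the orders of their images in $C_k$. These images generate $C_k$ and have product $1$, so $r\ge2$ and $k=\lcm(e_1,\dots,e_r)$. The Riemann--Hurwitz formula reads
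\[
\sum_{\nu=1}^r\Bigl(1-\frac1{e_\nu}\Bigr)+j\,\frac{n-n/p}{n-1}=2.
\]
If $j=0$, then $(e_1,\dots,e_r)$ is in \eqref{equ:euclid}, so $k\in\{2,3,4,6\}$ and $i\le2$. If $j>0$, note that the coefficient of $j$ exceeds $1-1/p\ge1/2$. This forces $j=1$ and $r=2$, and then $e_1=e_2=k$ and $2-2/k<1+1/p$. So either $k=2$ and $n=p$, or $k=3$ and $n=4$. For $n>4$ we obtain (4).
\end{proof}

\section{The ramification types in Theorems~\ref{thm:general}, \ref{thm:Sn} and~\ref{thm:main}}\label{sec:types}

Table~\ref{table:types} is a condensed form of \cite[Table 4.1]{NZ}, with the same labels. A type in its upper part is obtained from the list of partitions on the left by exactly one of three operations:
\begin{enumerate}
\item[(i)] adjoin the partition $[2,1^*]$;
\item[(ii)] in one of the partitions written with $2^*$, replace two entries $1,2$ by a single $3$;
\item[(iii)] in one of the partitions written with $2^*$, replace two entries $2,2$ by a single $4$.
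\end{enumerate}
The types in the lower part are written out in full.

\begin{table}[ht]
\caption{The exceptional ramification types of $h$. All partitions are partitions of $\ell$, and $(b,\ell)=1$.}\label{table:types}
\[
\begin{array}{|l|l|l|l|}
\hline
&\text{(i)}&\text{(ii)}&\text{(iii)}\\
\hline
{[\ell],\ [b,\ell-b]}&\text{I1.1}&&\\
{[\ell],\ [1^3,2^*],\ [1,2^*]}&\text{I2.1}&\text{I2.3, I2.5}&\text{I2.6, I2.8}\\
{[\ell],\ [1^2,2^*],\ [1^2,2^*]}&\text{I2.2}&\text{I2.4}&\text{I2.7}\\
{[b,\ell-b],\ [1^2,2^*],\ [2^*]}&\text{I2.9}&\text{I2.15}&\text{I2.11, I2.13}\\
{[b,\ell-b],\ [1,2^*],\ [1,2^*]}&\text{I2.10}&\text{I2.14}&\text{I2.12}\\
{[1^2,2^*],\ [1^2,2^*],\ [1^2,2^*],\ [2^*]}&\text{F1.1}&\text{F1.4}&\text{F1.7, F1.9}\\
{[1^3,2^*],\ [1,2^*],\ [1,2^*],\ [1,2^*]}&\text{F1.2}&\text{F1.3, F1.5}&\text{F1.6, F1.8}\\
\hline
\end{array}
\]
\[
\begin{array}{|l|l|}
\hline
\text{F3.1}&{[1^2,2^*],\ [1,3,4^*],\ [4^*]}\\
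\text{F3.2}&{[1,2^*],\ [1,4^*],\ [2,3,4^*]}\\
\text{F3.3}&{[1,2^*],\ [1,2,4^*],\ [3,4^*]}\\
\hline
\text{F4.1}&{[1^2,2^*],\ [1,2,3^*],\ [6^*]}\\
\text{F4.2}&{[1^2,2^*],\ [2,3^*],\ [2,6^*]}\\
\text{F4.3}&{[1,2^*],\ [1,3^*],\ [3,4,6^*]}\\
\text{F4.4}&{[1,2^*],\ [1,2,3^*],\ [3,6^*]}\\
\text{F4.5}&{[1^2,2^*],\ [1,3^*],\ [4,6^*]}\\
\text{F4.6}&{[1,2^*],\ [2,3^*],\ [2,3,6^*]}\\
\hline
\end{array}
\]
\end{table}

The type \emph{induced on $2$-sets} by the type of $h$ is the type of $X_2\to\mP^1$. It is computed one partition at a time. Each unordered pair of entries $r,s$ gives $(r,s)$ entries $\lcm(r,s)$. Each entry $s$ gives $\lfloor(s-1)/2\rfloor$ entries $s$, together with one entry $s/2$ if $s$ is even. Applying this rule to Table~\ref{table:types} is how \cite[Table 4.2]{NZ} is obtained.

\section{Almost Galois ramification}\label{sec:almost}

We shall compare the ramification of $h$ with one of the lists \eqref{equ:euclid}, in the following terms.

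\begin{defn}
A \emph{signature} assigns to each $P\in\mP^1$ a value $m_P\in\{1,2,\dots,\infty\}$, in such a way that $\sum_P(1-1/m_P)=2$. We name it by its list of values other than $1$, which is in \eqref{equ:euclid}, and call $P$ an \emph{$m$-point} if $m_P=m$. If $m=m_P$ is finite, the \emph{excess} and the \emph{defect} of an entry $s$ of $E_P$ are
\[
\frac{s-(s,m)}m\qquad\text{and}\qquad\frac{m-(s,m)}m,
\]
respectively. The entry is \emph{regular} if $s\mid m$, that is, if its excess is $0$. Let $\alpha$ and $\delta$ be the sums of all excesses and of all defects, and put
\[
u=\sum_{m_P=\infty}c_P,\qquad\eps=\sum_{m_P\in\{2,4,6\}}\frac1{m_P}.
\]
\end{defn}

Every signature has $\alpha>0$. For otherwise $x_P^{m_P}=1$ whenever $m_P$ is finite, and $G$ would be solvable by Section~\ref{sec:facts}. Moreover $\delta-\alpha+u=\sum_P(c_P-\ell/m_P)$, so \eqref{equ:RH} becomes
\begin{equation}\label{equ:RH2}
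2g_1+\delta+u=\alpha+2.
\end{equation}

\begin{prop}\label{prop:almost}
Suppose $g_2-g_1\le\ell$. Then $g_1$ and the number of branch points are $O(1)$. Furthermore, there is a signature such that $u=O(1)$ and, whenever $m_P$ is finite, the entries of $E_P$ other than $m_P$ have sum $O(1)$.
\end{prop}

\begin{proof}
{\bf Step I:} \emph{Global bounds.}
Since $v_P\le\ell-c_P$, Lemma~\ref{lem:formula} and \eqref{equ:RH} give
\[
2(\ell-4)g_1+\sum_PR_P\le4(g_2-g_1)+4\ell\le8\ell.
\]
Hence $g_1=O(1)$ and $\sum R_P\le8\ell$. Let $P$ be a branch point. If $x_P$ fixes at least $\ell/2$ points then $R_P\ge\ell/2$, and otherwise $\ell-c_P\ge\ell/4$. In view of \eqref{equ:RH}, there are $O(1)$ branch points of each kind.

{\bf Step II:} \emph{The typical entry over a branch point $P$.}
Write $c=c_P$. The sum of $d(r,s)$ over all ordered pairs of entries of $E_P$ is $2R_P\le16\ell$. So some entry $m$ satisfies $\sum_sd(m,s)\le16\ell/c$, and by \eqref{equ:gap},
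\begin{equation}\label{equ:typical}
\abs{\ell-cm}\le\sum_{s\in E_P,\ s\ne m}\max(m,s)\le\frac{32\ell}c.
\end{equation}
If $c\le64$, put $m_P=\infty$. If $c>64$, put $m_P=m$. In the latter case \eqref{equ:typical} gives $cm\ge\ell/2$, so its right side is at most $64m$, and the entries other than $m$ have sum at most $64m$. In both cases
\begin{equation}\label{equ:count}
\abs{c_P-\ell/m_P}\le64.
\end{equation}

{\bf Step III:} \emph{The signature.}
Put $m_P=1$ if $P$ is not a branch point. By Step I, \eqref{equ:RH} and \eqref{equ:count}, the number $\chi=\sum_P(1-1/m_P)-2$ is $O(1/\ell)$. If $\chi=0$, we have a signature. If not, then by Section~\ref{sec:facts} the values other than $1$ form a list $(m,m')$ or $(2,2,m)$, with $-\chi=1/m+1/m'$ or $-\chi=1/m$ respectively. By \eqref{equ:count}, the points carrying the values $m$ and $m'$ then have $c_P=O(1)$. Changing these values to $\infty$ gives a signature. In either case $u=O(1)$ and all finite values are at most $6$, so Step II gives the last assertion.
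\end{proof}

\begin{cor}\label{cor:balance}
There is an absolute constant $\gamma>0$ with the following property. If $g_2-g_1\le\gamma\ell$, then there is a signature such that
\begin{equation}\label{equ:balance}
2\alpha\le u+\eps,
\end{equation}
with equality if and only if each $\infty$-point $P$ has all entries of $E_P$ equal. In particular, equality holds if there are no $\infty$-points.
\end{cor}

\begin{proof}
We take $\gamma\le1$ and use the signature from Proposition~\ref{prop:almost}. If $P$ is a branch point with $m=m_P$ finite, then $E_P$ has $\ell/m+O(1)$ entries equal to $m$, and so
\[
R_P=\ell\sum_{s\in E_P}\frac{d(m,s)}m+O(1).
\]
Here $d(m,s)/m$ is the excess of $s$ plus its defect. Thus $\sum_PR_P=(\alpha+\delta)\ell+R_\infty+O(1)$, where $R_\infty$ denotes the contribution of the $\infty$-points. Also $\sum_Pv_P=\eps\ell+O(1)$. Lemma~\ref{lem:formula} and \eqref{equ:RH2} now give
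\begin{equation}\label{equ:asymptotic}
\frac{4(g_2-g_1)}\ell=(2\alpha-u-\eps)+\frac{R_\infty}\ell+O(1/\ell).
\end{equation}
The left side lies in $[0,4\gamma]$ by Lemma~\ref{lem:monotone}. Let $U\ge6$ be an absolute upper bound for $u$, and take $\gamma=1/(9U)$.

If each $\infty$-point has all its entries equal, then $R_\infty=0$. Since $2\alpha-u-\eps\in\frac1{12}\mathbb Z$ and $4\gamma<1/12$, equation \eqref{equ:asymptotic} forces $2\alpha=u+\eps$. Otherwise some $\infty$-point has unequal entries. The largest of them is at least $\ell/U$, so \eqref{equ:gap} gives $R_\infty/\ell\ge1/(2U)>4\gamma$. Then \eqref{equ:asymptotic} forces $2\alpha<u+\eps$.
\end{proof}

\section{Ramification data with one irregular entry}\label{sec:ram}

We will see that \eqref{equ:balance} leaves room for only one irregular entry. This section determines the coverings that arise. For a signature with values in $\{1,2,\infty\}$, put $w=\sum_{m_P=2}o_P$. Then $\delta=w/2$, and \eqref{equ:RH2} reads
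\begin{equation}\label{equ:RH3}
4g_1+w+2u=2\alpha+4.
\end{equation}

\begin{prop}\label{prop:upper}
Suppose that some signature with values in $\{1,2,\infty\}$ has $\alpha=1$. Then $g_1=g_2=0$, and the type of $h$ is in the upper part of Table~\ref{table:types}.
\end{prop}

\begin{proof}
All excesses are integers, so there is exactly one irregular entry. It is a $2$ over a $1$-point, or a $3$ or $4$ over a $2$-point. The possible nontrivial $E_P$ with $m_P$ finite are therefore the following, where $o=o_P$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
E_P&2k&R_P&R_P-v_P\\
\hline
{[1^o,2^k]}&\ell-o&ok&(o-1)\ell/2-\binom o2\\
{[1^{o-1},3,2^k]}&\ell-o-2&(o+2)k+2(o-1)&(o-1)\ell/2-\binom o2+\ell-3\\
{[1^o,4,2^k]}&\ell-o-4&(o+2)k+3o&(o-1)\ell/2-\binom o2+\ell-3\\
{[2,1^{\ell-2}]}&&\ell-2&\ell-3
\end{array}
\]
So the irregular entry contributes $\ell-3$, wherever it lies. Substitute these values into Lemma~\ref{lem:formula}, using the last expression in \eqref{equ:R} at the $\infty$-points. If the number of $\infty$-points is $j$, then the number of $2$-points is $4-2j$, and the coefficient of $\ell$ is
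\[
(2g_1-2)+1+\tfrac12(w-4+2j)+(u-j).
\]
This is $0$ by \eqref{equ:RH3}. What remains is
\begin{equation}\label{equ:three}
4(g_2-g_1)+6g_1+\sum_{m_P=2}\binom{o_P}2+\sum_{m_P=\infty}\Bigl(v_P+2\sum_{\{r,s\}}(r,s)\Bigr)=3.
\end{equation}
All terms on the left are nonnegative, the first by Lemma~\ref{lem:monotone}. Hence $g_1=g_2=0$, every $2$-point has $o_P\le3$, and every $\infty$-point has $E_P=[\ell]$ or $E_P=[b,\ell-b]$ with $(b,\ell)=1$.

Now $w+2u=6$ by \eqref{equ:RH3}, and all $o_P$ have the parity of $\ell$. This leaves the following possibilities.
\begin{itemize}
\item For the signature $(\infty,\infty)$, we have $u=3$.
\item For $(2,2,\infty)$, either $u=1$ and the $o_P$ at the $2$-points are $3,1$ or $2,2$, or $u=2$ and they are $2,0$ or $1,1$.
\item For $(2,2,2,2)$, the $o_P$ at the $2$-points are $2,2,2,0$ or $3,1,1,1$.
\end{itemize}
These are the seven rows of the upper part of the table. The three kinds of irregular entry correspond to the operations (i)--(iii).
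\end{proof}

The remaining signatures are handled by base change, as in the translation method of \cite{GS} and \cite[\S9]{NZ}. Let $p$ be a prime and let $P\ne Q$ be points of $\mP^1$, which we move to $0$ and $\infty$. The \emph{$p$-pullback of $h$ at $P,Q$} is the base change $h'\colon X_1'\to\mP^1$ of $h$ along $z\mapsto z^p$. Its monodromy group is a normal subgroup of $G$ with cyclic quotient, and so is again $A_\ell$ or $S_\ell$. Hence Setup~\ref{sec:setup} applies to $h'$, and its curves $X_t'$ cover the curves $X_t$. The ramification of $h'$ is given by Abhyankar's lemma. The partition over each point other than $P,Q$ is repeated $p$ times. In $E_P$ and $E_Q$, each entry $s$ divisible by $p$ is replaced by $p$ entries $s/p$, and the other entries are kept.

\begin{lem}[{cf.\ \cite[Lemma 9.1]{NZ}}]\label{lem:power}
Suppose $g_1=0$. Let $p$ be a prime, and let $P,Q,T$ be distinct points of $\mP^1$.
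\begin{enumerate}
\item Some entry of $E_P$ or $E_Q$ is prime to $p$.
\item If $o_P+o_Q=2$, then some entry of $E_T$ is prime to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Move $P,Q$ to $0,\infty$. If the claim fails, then the rational function $h$ is a $p$-th power. So it is decomposable or cyclic, whereas $\Mon(h)\supseteq A_\ell$.

(2) Let $h'$ be the $2$-pullback at $P,Q$. The double covering $X_1'\to X_1$ has $o_P+o_Q=2$ branch points, so $X_1'$ has genus $0$. Apply (1) to $h'$ and the two points above $T$.
\end{proof}

\begin{prop}\label{prop:lower}
Suppose that there is a signature $(2,4,4)$ with $\alpha=1/2$, or a signature $(2,3,6)$ with $\alpha=1/3$. Then $g_1=g_2=0$, and the type of $h$ is in the lower part of Table~\ref{table:types}.
\end{prop}

\begin{proof}
Write $s_m$ for an entry $s$ over an $m$-point. If $s>m$, then $(s,m)\le s-m$, and the excess is at least $1$. The irregular entries with $s<m$ are $3_4$, $2_3$, $4_6$ and $5_6$, with excesses $1/2$, $1/3$, $1/3$ and $2/3$. So there is exactly one irregular entry. It is $3_4$ for the first signature, and $2_3$ or $4_6$ for the second.

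Let $h'$ be the $p$-pullback at $P,Q$, where $p=2$ and $P,Q$ are the $4$-points in the first case, and $p=3$ and $P,Q$ are the $3$-point and the $6$-point in the second. Give the points above $P,Q$ the values $m_P/p$, $m_Q/p$, and give every other point the value of its image. This is a signature $(2,2,2,2)$. Regular entries of $h$ give regular entries of $h'$, while $3_4$, $2_3$, $4_6$ give a single entry $3_2$, $2_1$, $4_2$, respectively. Thus $h'$ has total excess $1$. By Proposition~\ref{prop:upper}, the curves $X_1'$ and $X_2'$ have genus $0$, and so $g_1=g_2=0$. In particular $\delta=\alpha+2$ by \eqref{equ:RH2}.

\smallskip\noindent{\bf Case $(2,4,4)$.}
The entry $3_4$ has defect $3/4$, so the regular entries have total defect $7/4$. Those with nonzero defect are $1_4$, with defect $3/4$, and $1_2$ and $2_4$, with defect $1/2$. Hence there is one entry $1_4$, and there are two entries of defect $1/2$.

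If $\ell$ is odd, then every $E_P$ has an odd number of odd entries. So $1_4$ and $3_4$ lie over different points, and the entries of defect $1/2$ are $1_2$ and $2_4$. This gives F3.2 and F3.3. If $\ell$ is even, then $1_4$ and $3_4$ lie over the same point, and all entries over the other $4$-point are even. By Lemma~\ref{lem:power}(1), the $2$-point has an odd entry, and hence two of them. This gives F3.1.

\smallskip\noindent{\bf Case $(2,3,6)$.}
The irregular entry has defect $2/3$, so the regular entries have total defect $5/3$. Those with nonzero defect are $1_2$ and $3_6$, with defect $1/2$; $1_3$ and $2_6$, with defect $2/3$; and $1_6$, with defect $5/6$. The partition over the $2$-point occurs three times for $h'$, so it has an odd entry, by Lemma~\ref{lem:power}(1) applied to $h'$. Thus $1_2$ occurs, and the nonzero defects of the regular entries must be $1/2$, $1/2$, $2/3$.

The entries of defect $1/2$ are therefore $\{1_2,1_2\}$ or $\{1_2,3_6\}$, and they are the only odd entries over the $2$-point and the $6$-point. By Lemma~\ref{lem:power}(2), the $3$-point has an entry prime to $3$. So the two entries of defect $2/3$, one regular and one irregular, are $\{1_3,2_3\}$, $\{2_6,2_3\}$ or $\{1_3,4_6\}$. The six combinations are F4.1--F4.6.
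\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of part {\rm(1)}]
Suppose first that the type of $h$ is in Table~\ref{table:types}. Put $m_P=\infty$ at the partitions $[\ell]$ and $[b,\ell-b]$, put $m_P=m$ at the partitions written with $m^*$, and put $m_P=1$ elsewhere. This signature satisfies the hypothesis of Proposition~\ref{prop:upper} or~\ref{prop:lower}, so $g_1=g_2=0$.

Now suppose $g_2-g_1\le\gamma\ell$, with $\gamma$ and the signature given by Corollary~\ref{cor:balance}. We must show that the type of $h$ is in the table.

\smallskip\noindent{\bf Case F:} \emph{There are no $\infty$-points.}
Then $\alpha=\eps/2$. For $(3,3,3)$ this gives $\alpha=0$, which is impossible. For $(2,2,2,2)$, $(2,4,4)$ and $(2,3,6)$ it gives $\alpha=1$, $1/2$ and $1/3$, so Proposition~\ref{prop:upper} or~\ref{prop:lower} applies.

\smallskip\noindent{\bf Case I:} \emph{The signature is $(\infty,\infty)$ or $(2,2,\infty)$.}
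Then $\alpha$ is a positive integer, and by Proposition~\ref{prop:upper} it suffices to rule out $\alpha\ge2$. If $\alpha\ge2$, then \eqref{equ:balance} and \eqref{equ:RH3} give
\[
u\ge4-\eps\qquad\text{and}\qquad4g_1+w+u\le4+\eps.
\]
If the second inequality is an equality, then so is \eqref{equ:balance}, and each $\infty$-point has all its entries equal.

For $(\infty,\infty)$ we have $\eps=0$, so $u=4$, $g_1=0$, and equality holds. The partitions over the $\infty$-points are $[\ell/2,\ell/2]$ twice, or $[\ell]$ and $[\ell/3,\ell/3,\ell/3]$. Both contradict Lemma~\ref{lem:power}(1).

For $(2,2,\infty)$ we have $\eps=1$, so $u\ge3$, $g_1=0$ and $w\le2$. The number $w$ is even by \eqref{equ:RH3}, and nonzero by Lemma~\ref{lem:power}(1). Hence $w=2$, $u=3$, and equality holds. The partition over the $\infty$-point is $[\ell/3,\ell/3,\ell/3]$, which contradicts Lemma~\ref{lem:power}(2).
\end{proof}

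\begin{proof}[Proof of part {\rm(2)}]
Put $\kappa_t=\kappa(Y_t)$ and $\bar\kappa_t=\kappa(X_t)$, so that
\[
-2/\ell\le\kappa_1\le\kappa_2\le\cdots\qquad\text{and}\qquad\bar\kappa_t\le\kappa_t.
\]
For $y\in G$, let $\phi=\phi(y)$ and $\mu=\mu(y)$ be the numbers of points of $\{1,\dots,\ell\}$ that $y$ fixes and moves. Then $\fpr_{Y_t}(y)=\binom\phi t/\binom\ell t$, and \eqref{equ:kappa} gives
\begin{equation}\label{equ:moments}
\kappa_1+2=\frac{\Sigma(\mu)}\ell,\qquad
\kappa_2-\kappa_1=\frac{\Sigma(\mu\phi)}{\ell(\ell-1)},\qquad
\kappa_3-\kappa_2=\frac{\Sigma\bigl(\mu\phi(\phi-1)\bigr)}{\ell(\ell-1)(\ell-2)}.
\end{equation}

{\bf Step I:} \emph{We show that $\kappa_3\ge1/(13\ell)$.}
If $g_2>\ell$, then $\kappa_3\ge\bar\kappa_2>4/\ell$. Otherwise take the signature from Proposition~\ref{prop:almost}. Since $\alpha>0$, some point $P$ with $m=m_P\le6$ has $x_P^m\ne1$. The nonidentity elements of $\langle x_P^m\rangle$ make up at least $1/12$ of $\langle x_P\rangle$. Each of them has $2\le\mu=O(1)$, and hence $\mu\phi(\phi-1)\ge\ell^2$. Thus $\kappa_3-\kappa_2\ge1/(12\ell)$ by \eqref{equ:moments}. As $\kappa_2\ge-2/(\ell(\ell-1))$, the claim follows.

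{\bf Step II:} \emph{We compare $\bar\kappa_t$ with $\kappa_t$.}
The difference $\fpr_{X_t}(y)-\fpr_{Y_t}(y)$ is the proportion of $t$-sets that $y$ preserves but does not fix pointwise. Since $t\ge3$, every such set contains one of the following:
\begin{itemize}
\item three distinct points $i,i^y,i^{y^2}$, for which there are at most $\mu$ choices;
\item a $2$-cycle and a fixed point of $y$, for which there are at most $\mu\phi$ choices;
\item two $2$-cycles of $y$, for which there are at most $\mu\ell$ choices.
\end{itemize}
The proportion of $t$-sets containing a given $j$-set is at most $(t/\ell)^j$. Therefore
\begin{equation}\label{equ:crude}
\fpr_{X_t}(y)-\fpr_{Y_t}(y)\le\frac{t^4}{\ell^3}(\mu\phi+2\mu).
\end{equation}
Apply $\Sigma$, and use \eqref{equ:moments}, the bound $\kappa_1\ge-2/\ell$, and Step I, in this order:
\[
\kappa_t-\bar\kappa_t\le\frac{t^4}\ell\Bigl(\kappa_2-\kappa_1+\frac{2(\kappa_1+2)}\ell\Bigr)\le\frac{t^4}\ell\Bigl(\kappa_2+\frac6\ell\Bigr)\le\frac{79t^4}\ell\,\kappa_t.
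\]

{\bf Step III:} \emph{Conclusion.}
Since $\bar\kappa_{t-1}\le\kappa_t$ and $\ell\ge160t^4$, we obtain
\[
\frac{2(g_t-g_{t-1})}{\binom\ell t}=\bar\kappa_t-\frac t{\ell-t+1}\,\bar\kappa_{t-1}\ge\Bigl(1-\frac{80t^4}\ell\Bigr)\kappa_t\ge\frac{\kappa_3}2\ge\frac1{26\ell}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asch} M. Aschbacher, \emph{On conjectures of Guralnick and Thompson}, J. Algebra \textbf{135} (1990), 277--343.

\bibitem{DFG} P. Diaconis, J. Fulman and R. Guralnick, \emph{On fixed points of permutations}, J. Algebraic Combin. \textbf{28} (2008), 189--218.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Grad. Texts in Math. 163, Springer, 1996.

\bibitem{FM} D. Frohardt and K. Magaard, \emph{Composition factors of monodromy groups}, Ann. of Math. \textbf{154} (2001), 327--345.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Grad. Texts in Math. 129, Springer, 1991.

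\bibitem{GMN} S. Gerhardt, E. McKemmie and D. Neftin, \emph{Low-genus primitive monodromy groups with a nonunique minimal normal subgroup}, arXiv:2501.15538.

\bibitem{Gur} R. M. Guralnick, \emph{The genus of a permutation group}, in: Groups, Combinatorics and Geometry (Durham, 1990), London Math. Soc. Lecture Note Ser. 165, 1992, 351--363.

\bibitem{GN} R. M. Guralnick and M. G. Neubauer, \emph{Monodromy groups of branched coverings: the generic case}, Contemp. Math. \textbf{186} (1995), 325--352.

\bibitem{GS} R. M. Guralnick and J. Shareshian, \emph{Symmetric and alternating groups as monodromy groups of Riemann surfaces I}, Mem. Amer. Math. Soc. \textbf{189} (2007), no.~886.

\bibitem{GT} R. M. Guralnick and J. G. Thompson, \emph{Finite groups of genus zero}, J. Algebra \textbf{131} (1990), 303--341.

\bibitem{Jor} C. Jordan, \emph{Th\'eor\`emes sur les groupes primitifs}, J. Math. Pures Appl. (2) \textbf{16} (1871), 383--408.

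\bibitem{KN} B. Kadets and D. Neftin, \emph{Hilbert irreducibility for algebraic points}, arXiv:2606.10584.

\bibitem{KS} M. Khawaja and S. Siksek, \emph{A single source theorem for primitive points on curves}, arXiv:2401.03091.

\bibitem{LSa} M. W. Liebeck and J. Saxl, \emph{Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces}, Proc. London Math. Soc. \textbf{63} (1991), 266--314.

\bibitem{LSh} M. W. Liebeck and A. Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999), 497--520.

\bibitem{NZ} D. Neftin and M. E. Zieve, \emph{Monodromy groups of indecomposable coverings of bounded genus}, arXiv:2403.17167.

\bibitem{NZ2} D. Neftin and M. E. Zieve, \emph{Monodromy groups of product type}, arXiv:2403.17168.

\bibitem{Neu} M. G. Neubauer, \emph{On monodromy groups of fixed genus}, J. Algebra \textbf{153} (1992), 215--261; \emph{On primitive monodromy groups of genus zero and one, I}, Comm. Algebra \textbf{21} (1993), 711--746.

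\bibitem{Shih} T. Shih, \emph{A note on groups of genus zero}, Comm. Algebra \textbf{19} (1991), 2813--2826.

\end{thebibliography}

\end{document}
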